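\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sp}{\mathcal{S}}
\DeclareMathOperator{\avg}{avg}

\begin{document}
\title[Product singular integrals and arbitrary weights]{Product singular integrals, arbitrary weights and the optimal number of strong maximal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every paraproduct free Calder\'on--Zygmund operator on a product of $n$ Euclidean spaces, for instance the multiple Hilbert transform, maps $L^p(M_s^{[p]+1}w)$ into $L^p(w)$ for all weights $w$ and all $1<p<\infty$. Here $M_s^k$ is the $k$-th iterate of the strong maximal operator. The number of iterates is optimal, and it is the same as in the one-parameter theorem of Wilson and P\'erez, whatever the number of parameters. We also obtain the corresponding inequalities for $M_s$ and for the product square function. A key step is an $L^1$ bound for the maximal function over the rectangles with bounded Fujii--Wilson ratio.
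\end{abstract}

\maketitle

\section{Introduction and Main Results}

This article deals with the control of product singular integrals by the strong maximal operator when nothing is assumed about the weight. We begin by describing the setting.

Let $\R^d=\R^{d_1}\times\dots\times\R^{d_n}$. A \emph{rectangle} is a product $R=R_1\times\dots\times R_n$ of axis-parallel cubes $R_i\subset\R^{d_i}$, and a \emph{weight} is a nonnegative locally integrable function. We write $g(E)=\int_Eg$ and $g_E=g(E)/|E|$. The strong maximal operator is
\[
M_sg(x)=\sup_{R\ni x}|g|_R,
\]
and $M_s^k$ is its $k$-fold composition. For $n=1$ it is the Hardy--Littlewood operator $M$.

For a one-parameter Calder\'on--Zygmund operator $T$, C\'ordoba and Fefferman \cite{CF} showed that $T$ maps $L^p((Mw^r)^{1/r})$ into $L^p(w)$ for all $r>1$. Wilson \cite{W89} found that, for smooth convolution operators, finitely many iterates of $M$ suffice: two if $1<p<2$, and three if $p=2$. The final form of this result is P\'erez's inequality \cite{P94}
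\begin{equation}\label{eq:perez}
\int|Tf|^pw\le C\int|f|^p\,M^{[p]+1}w,\qquad 1<p<\infty,
\end{equation}
where $[p]$ is the integer part of $p$. It fails with $M^{[p]}$.

If $T$ is a tensor product of $n$ such operators, one can apply \eqref{eq:perez} in each variable. This leads to the weight $M_s^{n([p]+1)}w$, and gives nothing for other product kernels. Two-parameter Littlewood--Paley inequalities for general weights were studied by Wilson \cite{W91,W03}. The usual proofs of \eqref{eq:perez} do not carry over to rectangles. The Coifman--Rochberg theorem fails for $M_s$ \cite{Soria}, and so do the natural sparse bounds \cite{BCOR,Hu}. Those proofs also compare $M^k$ with an Orlicz maximal operator, and we will see in Example \ref{ex:orlicz} that an argument through logarithmic Orlicz averages needs at least $n(p-1)+1$ iterates.

The underlying question is whether the cost of a weighted estimate must be paid once for each parameter. Luque, P\'erez and Rela \cite{LPR} showed that it need not be for the reverse H\"older inequality, and asked whether the same is true of Buckley's bound for $M_s$. Recently Lerner \cite{Lerner} proved that a logarithmic loss in that bound is unavoidable, and Ombrosi and Rey \cite{OR} lowered the exponent given by iteration, although their exponent still grows linearly with $n$. We settle the question for \eqref{eq:perez}.

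Our operators are the \emph{paraproduct free} $n$-parameter Calder\'on--Zygmund operators. These are the operators in Journ\'e's class \cite{Journe} whose dyadic representation \cite{Mar,Ou} contains only cancellative shifts; the one property we use is \eqref{eq:rep} below. They include the multiple Hilbert transform, products of Riesz transforms and, more generally, the operators of convolution type in this class \cite{FS82}; see \cite{Airta}. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $T$ be a paraproduct free $n$-parameter Calder\'on--Zygmund operator and let $1<p<\infty$. There is a constant $C$, depending only on $T$, $p$ and the dimensions, such that
\begin{equation}\label{eq:main}
\int_{\R^d}|Tf|^pw\le C\int_{\R^d}|f|^p\,M_s^{[p]+1}w
\end{equation}
for every weight $w$ and every $f\in L^2(\R^d)$. For the multiple Hilbert transform, $[p]+1$ cannot be replaced by $[p]$.
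\end{theorem}

In particular, two iterates suffice for $1<p<2$ in any number of parameters. The maximal inequality behind \eqref{eq:perez} in \cite{P94} also holds unchanged.

\begin{theorem}\label{thm:max}
Let $1<p<\infty$. For every nonzero weight $w$ and every measurable $h$,
\[
\int_{\R^d}M_s(hw)^{p'}\,\big(M_s^{[p]+1}w\big)^{1-p'}\le C\int_{\R^d}|h|^{p'}w,
\]
where $C$ depends only on $p$ and the dimensions.
\end{theorem}

The reason why $n$ does not appear in the exponents is the next theorem. Fix a product $\D=\D_1\times\dots\times\D_n$ of dyadic grids. For $g\ge0$ and $R\in\D$ with $g(R)>0$, define the Fujii--Wilson ratio
\[
e_g(R)=\frac1{g(R)}\int_RM_Rg\ \ge1,\qquad M_Rg=\sup_{P\in\D,\ P\subset R}g_P\,\chi_P .
\]
Rectangles with $g(R)=0$ will be ignored.

\begin{theorem}\label{thm:entropy}
There are constants $C$ and $\kappa$, depending only on $n$, such that for all $0\le g\in L^1(\R^d)$ and $A\ge1$,
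\[
\int_{\R^d}\ \sup_{R\in\D,\ e_g(R)\le A}g_R\,\chi_R\le CA\log^\kappa(eA)\int_{\R^d}g .
\]
\end{theorem}

For $n=1$ this is immediate, because the maximal cubes of the family are disjoint. For $n\ge2$ we deduce it from a counting lemma. The use of the local ratio $e_g(R)$ for arbitrary weights comes from the entropy bumps of Treil and Volberg \cite{TV}. The counting lemma exploits the product structure of the intersection of two crossing rectangles, which is also the starting point of \cite{OR} in the plane.

The second ingredient of Theorem \ref{thm:main} is Proposition \ref{prop:local}. It estimates a dyadic shift acting on $\chi_F$ and paired with $g$ by the averages of $|g|$ over only those rectangles that meet $F$. Its proof uses a summation by parts in the spirit of Brossard \cite{Bro}, Merryfield \cite{Mer} and Rey \cite{Rey}, together with the Solyanik estimate of Hagelstein and Parissis \cite{HP}.

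Theorem \ref{thm:entropy} is proved in Section \ref{sec:count} and Theorem \ref{thm:max} in Section \ref{sec:iter}. Section \ref{sec:local} contains the estimate for shifts, and Section \ref{sec:sing} the proof of \eqref{eq:main}. Sharpness and the square function are treated in Section \ref{sec:further}. Constants may depend on the dimensions and on the exponents involved, but never on functions, weights or grids.

\section{Rectangles with bounded Fujii--Wilson ratio}\label{sec:count}

For $B\subset[n]=\{1,\dots,n\}$ we write $B'=[n]\setminus B$. We denote by $x_B$, $R_B$ and $\D_B$ the parts of $x$, $R$ and $\D$ in the variables of $B$.

Given $R\in\D$, let $\Sp(R)$ be the set of sequences $c=(c_Q)$, indexed by the dyadic rectangles $Q\subset R$, of the form
\[
c_Q=\frac1{|Q|}\int_Q\pi_Q,\qquad\text{where }\pi_Q\ge0\text{ and }\sum_Q\pi_Q\le1 .
\]
This is a fractional version of sparseness. The set $\Sp(R)$ contains the unit mass $\delta_R$ at $R$, and it is closed under nonnegative combinations with total coefficient at most $1$. If $c\in\Sp(R_B)$ and $c'\in\Sp(R_{B'})$, then $c\otimes c'\in\Sp(R)$. For $g\ge0$ and $c\in\Sp(R)$,
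\begin{equation}\label{eq:sparse}
\sum_Qc_Q\,g(Q)=\sum_Q\int_Q\pi_Q\,g_Q\le\int_RM_Rg .
\end{equation}
Finally we put $c[P]=\sum_{Q\supset P}c_Q$, which increases as $P$ shrinks.

Fix a side length, and call \emph{cells} the rectangles of $\D$ all of whose factors have that side length. A \emph{selection} is a map $x\mapsto R(x)\in\D$, defined on a finite union $X$ of cells, which is constant on each cell and satisfies $x\in R(x)$. We equip $X$ with the measure $d\mu=dx/|R(x)|$. The next lemma says that if many selected rectangles contain $P$, then most of them carry their own sparse family covering $P$ almost as many times.

\begin{lemma}\label{lem:count}
There are $C$ and $\kappa$, depending only on $n$, with the following property. For every selection there are sequences $c^x\in\Sp(R(x))$, $x\in X$, depending only on the cell of $x$, such that $c^x_{R(x)}\ge1/2$ and
\begin{equation}\label{eq:count}
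\mu\{x\in X:\ P\subset R(x),\ c^x[P]\le t\}\le Ct\log^\kappa(et)
\end{equation}
for all $P\in\D$ and $t\ge1$.
\end{lemma}

\begin{proof}
We use induction on $n$. In the construction below, $B$ runs over the nonempty proper subsets of $[n]$. There are none when $n=1$, so the argument also covers the initial case.

For fixed $x_{B'}$, the map $x_B\mapsto R(x)_B$ is a selection with fewer parameters. Let $c^{x,B}\in\Sp(R(x)_B)$ be the sequences given by the induction hypothesis, with the same choice for identical slices. For $W\in\D_B$ and $j\ge0$ set
\[
X_B(W,j)=\{x\in X:\ W\subset R(x)_B,\ c^{x,B}[W]\le2^j\}.
\]
Then, for a suitable $\kappa'$ and every $x_{B'}$,
\begin{equation}\label{eq:slice}
\int\chi_{X_B(W,j)}(x)\,\frac{dx_B}{|R(x)_B|}\le\lambda_j:=C2^j(j+1)^{\kappa'} .
\end{equation}
For $R\in\D$ define
\begin{align*}
b^R_Q&=\mu\{x\in X:\ R(x)=Q\},&&Q\subset R,\\
b^{R,B,j}_Q&=\lambda_j^{-1}\,\mu\{x\in X_B(R_B,j):\ R(x)_{B'}=Q\},&&Q\subset R_{B'} .
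\end{align*}
Clearly $b^R\in\Sp(R)$. Also $b^{R,B,j}\in\Sp(R_{B'})$. Indeed, one takes as $\pi_Q(x_{B'})$ the part of the integral in \eqref{eq:slice}, with $W=R_B$, on which $R(x)_{B'}=Q$, divided by $\lambda_j$. With $R=R(x)$, we set
\begin{equation}\label{eq:cx}
c^x=\frac12\,\delta_R+2^{-n-3}\bigg(b^R+\sum_Bc^{x,B}\otimes\Big(\delta_{R_{B'}}+\sum_{j\ge0}\frac{b^{R,B,j}}{(j+1)^2}\Big)\bigg).
\end{equation}
The coefficients add up to at most $1$, so $c^x\in\Sp(R)$.

Fix $P$ and $t$. If $x$ belongs to the set in \eqref{eq:count}, then $1/2\le c^{x,B}[P_B]\le2^{n+3}t$ for all $B$. Hence this set splits into at most $C\log^{2^n}(et)$ classes $Y$, on each of which
\[
2^{j_B-1}\le c^{x,B}[P_B]<2^{j_B}\qquad\text{for all }B,
\]
with fixed integers $0\le j_B\le C\log(et)$. It is enough to estimate $\mu(Y)$ for one class.

For $x,z\in Y$ the cubes $R(x)_i$ and $R(z)_i$ are nested, since both contain $P_i$. Let
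\[
B(x,z)=\{i:\ R(z)_i\supsetneq R(x)_i\}.
\]
Fix $x\in Y$ and put $R=R(x)$. The points $z\in Y$ with $B(x,z)=\emptyset$ have $\mu$-measure at most $b^R[P]\le2^{n+3}t$.

Suppose next that $B(x,z)=B$ is nonempty and proper, and let $j=j_B$. Then $P_B\subset R_B\subset R(z)_B$, so $c^{z,B}[R_B]\le c^{z,B}[P_B]<2^j$. Thus $z\in X_B(R_B,j)$. Moreover $P_{B'}\subset R(z)_{B'}\subset R_{B'}$. The measure of these points $z$ is therefore at most $\lambda_j\,b^{R,B,j}[P_{B'}]$. On the other hand, \eqref{eq:cx} gives
\[
t\ge c^x[P]\ge2^{-n-3}\,2^{j-1}(j+1)^{-2}\,b^{R,B,j}[P_{B'}].
\]
The powers $2^j$ cancel, and we obtain
\[
\mu\{z\in Y:\ B(x,z)\ne[n]\}\le Ct\log^{\kappa'+2}(et).
\]
The sets $B(x,z)$ and $B(z,x)$ cannot both be $[n]$. Integrating over $x\in Y$, we get $\mu(Y)^2\le2\mu(Y)\,Ct\log^{\kappa'+2}(et)$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:entropy}]
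By monotone convergence we may take the supremum over a finite family. Choose a selection such that $R(x)$ attains it, and let $N_x=\sum_Qc^x_Q\chi_Q$ with $c^x$ as in Lemma \ref{lem:count}. By \eqref{eq:sparse}, $\int N_x\,g\le A\,g(R(x))$. Chebyshev's inequality yields
\[
g(R(x))\le2\,g\big(\{y\in R(x):\ N_x(y)\le2A\}\big).
\]
Let $P_y$ be the cell containing $y$. If $y\in R(x)$, then $P_y\subset R(x)$ and $c^x[P_y]\le N_x(y)$. Hence
\[
\int_Xg_{R(x)}\,dx\le2\int g(y)\,\mu\{x:\ P_y\subset R(x),\ c^x[P_y]\le2A\}\,dy,
\]
and we conclude by \eqref{eq:count}.
\end{proof}

\section{Iterates of the strong maximal operator}\label{sec:iter}

In the next two statements $g\ge0$ is bounded with compact support, and $e=e_g$. We first show that each application of $M_s$ gains almost a full power of the Fujii--Wilson ratio.

\begin{lemma}\label{lem:iter}
Let $m\ge1$ be an integer and $0\le\rho<m$. There is $c>0$ such that
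\[
(M_s^mg)_R\ge c\,e(R)^\rho g_R\qquad\text{for all }R\in\D .
\]
\end{lemma}

\begin{proof}
The case $m=1$ follows from the definition. Assume the statement for $m$ and $\rho$, and let $\varepsilon>0$. Theorem \ref{thm:entropy}, applied to $g\chi_R$, gives
\[
\int_R\ \sup_{P\subset R,\ e(P)\le A}g_P\chi_P\le C_\varepsilon A^{1+\varepsilon}g(R)
\]
for every $A>0$; for $A<1$ the family is empty. Choose $A$ so that $C_\varepsilon A^{1+\varepsilon}=e(R)/2$. Then
\[
\int_R\ \sup_{P\subset R,\ e(P)>A}g_P\chi_P\ge\frac12\,e(R)\,g(R).
\]
On a rectangle $P$ with $e(P)>A$ we have $M_s^{m+1}g\ge(M_s^mg)_P\ge cA^\rho g_P$. Therefore
\[
(M_s^{m+1}g)_R\ge c\,e(R)^{1+\rho/(1+\varepsilon)}g_R ,
\]
and the exponent can be made arbitrarily close to $m+1$.
\end{proof}

\begin{proposition}\label{prop:levels}
Let $k\ge2$ be an integer, $1<p<k$ and $q=p'$. For $l\in\mathbb Z$ put
\[
H_l=\sup\big\{g_P\chi_P:\ P\in\D,\ (M_s^{k-1}g)_P\le2^l\big\}.
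\]
Then
\[
\sum_{l\in\mathbb Z}2^{l(1-q)}\int H_l^q\le C\int g .
\]
\end{proposition}

\begin{proof}
Fix $\rho$ with $p-1<\rho<k-1$, so that $\rho(q-1)>1$. For $j\ge0$ let $G_j$ be the supremum of $g_P\chi_P$ over the dyadic rectangles with $2^j\le e(P)<2^{j+1}$. By Lemma \ref{lem:iter},
\[
H_l^q\le\sum_{j\ge0}\min\big(G_j,\,C2^{l-j\rho}\big)^q .
\]
Splitting the sum in $l$ at $2^l=2^{j\rho}G_j(x)$, we obtain two geometric series and the pointwise bound
\[
\sum_l2^{l(1-q)}\min\big(G_j,\,C2^{l-j\rho}\big)^q\le C2^{-j\rho(q-1)}G_j .
\]
By Theorem \ref{thm:entropy}, $\int G_j\le C2^j(j+1)^\kappa\int g$. Thus the sum over $j$ converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max}]
Fix an integer $k\ge2$. We prove the inequality with $M_s^kw$ for all $1<p<k$. By monotone convergence we may assume that $w$ is bounded with compact support. Put $v=M_s^kw$, $q=p'$ and $g=w\chi_G$ for a measurable set $G$.

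If $2^{l-1}<v(x)\le2^l$, then every $P\in\D$ containing $x$ satisfies $(M_s^{k-1}g)_P\le2^l$. So the dyadic strong maximal function of $g$ at $x$ is at most $H_l(x)$. By the one-third trick, $M_s$ is dominated by a multiple of the sum of $3^d$ dyadic strong maximal operators. Proposition \ref{prop:levels} therefore gives
\[
\int M_s(w\chi_G)^q\,v^{1-q}\le C\,w(G).
\]
In other words, the sublinear operator $h\mapsto M_s(hw)/v$ is of restricted type $(q,q)$ from the measure $w\,dx$ to the measure $v\,dx$ for all $k'<q<\infty$. Neither the operator nor the measures depend on $q$. The interpolation theorem for restricted weak type estimates \cite[Chapter V, Theorem 3.15]{SW} gives the strong type in the same range.
\end{proof}

\section{A local estimate for dyadic shifts}\label{sec:local}

For a dyadic cube $I$ and $j\ge0$, let $E_I^jg=\sum_Jg_J\chi_J$, where $J$ runs over the dyadic subcubes of $I$ with $\ell(J)=2^{-j}\ell(I)$. Put $\Delta_I^j=E_I^{j+1}-E_I^j$. For $K\in\D$ and a multi-index $\alpha\in\mathbb N_0^n$, let $E_K^\alpha$ and $\Delta_K^\alpha$ be the tensor products of the operators $E_{K_i}^{\alpha_i}$ and $\Delta_{K_i}^{\alpha_i}$, and write $\Delta_K=\Delta_K^0$. A cancellative shift of complexity $(\alpha,\beta)$ is controlled by the form
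\[
\Lambda_\D^{\alpha,\beta}(f,g)=\sum_{K\in\D}|K|\,|\Delta_K^\alpha f|_K\,|\Delta_K^\beta g|_K .
\]
We say that a rectangle \emph{meets} a set if their intersection has positive measure. In this section $f$ and $g$ are real, bounded and compactly supported. Our aim is the following estimate.

\begin{proposition}\label{prop:local}
Let $1<p<\infty$ and $\varepsilon>0$. For a bounded measurable set $F$, put
\[
M_Fg=\sup\{|g|_P\,\chi_P:\ P\in\D\text{ meets }F\}.
\]
Then, with $C$ independent of $F$, $\alpha$ and $\beta$,
\[
\Lambda_\D^{\alpha,\beta}(\chi_F,g)\le C\,2^{\varepsilon|\beta|}\,|F|^{1/p}\,\|M_Fg\|_{p'} .
\]
\end{proposition}

We will use the Cauchy--Schwarz inequality, placing a negative power of the density of $F$ on the first factor and a positive power on the second. The two powers almost cancel, and the Solyanik estimate absorbs the difference. Below, $\avg_J$ is the mean over the children $J$ of a cube $I$.

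\subsection{Negative powers of the density}

\begin{lemma}\label{lem:F}
Let $0<\theta<1$, and let $u$ be bounded above and below by positive constants. Then, with $C$ independent of $u$ and $\alpha$,
\[
\sum_{K\in\D}|K|\,|\Delta_K^\alpha f|_K^2\,u_K^{-\theta}\le C\int f^2u^{-\theta}.
\]
\end{lemma}

\begin{proof}
Let $\Psi(x,y)=x^2y^{-\theta}$ for $y>0$. Completing the square shows that the Hessian of $\Psi$ is at least $2\frac{1-\theta}{1+\theta}\,y^{-\theta}\,dx^2$. In one parameter $u_J\le Cu_I$ for the children $J$ of $I$, so Taylor's formula gives
\[
u_I^{-\theta}\avg_J(f_J-f_I)^2\le C\big(\avg_J\Psi(f_J,u_J)-\Psi(f_I,u_I)\big).
\]
We multiply by $|I|$ and sum. The right side telescopes, and Jensen's inequality yields
\begin{equation}\label{eq:F0}
\sum_R\|\Delta_Rf\|_2^2\,u_R^{-\theta}\le C\int f^2u^{-\theta}
\end{equation}
for $n=1$. For general $n$, write $R=R_1\times\widetilde R$. Apply the case $n=1$ in the variable $x_1$ to $\Delta_{\widetilde R}f$, with the weight $u(x_1,\cdot)_{\widetilde R}$, and then use induction for each fixed $x_1$. This proves \eqref{eq:F0} for all $n$.

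Finally, $\Delta_K^\alpha f=\sum_R\Delta_Rf$, where the rectangles $R$ form a partition of $K$, and each $R\in\D$ occurs for exactly one $K$. By concavity, $\sum_R|R|u_R^\theta\le|K|u_K^\theta$. Hence
\[
\|\Delta_K^\alpha f\|_1^2\le|K|\,u_K^\theta\sum_R\|\Delta_Rf\|_2^2\,u_R^{-\theta},
\]
and the lemma follows from \eqref{eq:F0}.
\end{proof}

\subsection{Positive powers of the density}

\begin{lemma}\label{lem:G}
Let $1<a<2$, $1<r<\infty$ and $\varepsilon>0$. Let $U$ and $V$ be bounded measurable sets, and suppose that $|g|_P\le\lambda$ for every $P\in\D$ that meets both $U$ and $V$. Then
\[
\sum_{K\in\D}|K|\,|\Delta_K^\beta g|_K^2\,(\chi_U)_K^a\,(\chi_V)_K^a\le C\,2^{2\varepsilon|\beta|}\lambda^2\,|U|^{1/r}|V|^{1/r'} .
\]
\end{lemma}

It suffices to prove this when all side lengths are restricted to $[2^{-L},2^L]$, with constants independent of $L$. We impose this restriction throughout the subsection, and call \emph{leaves} the cubes of side $2^{-L}$.

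We start in one parameter. For $u\ge0$ set $D_Iu=u_I$ if $I$ is a leaf, and otherwise
\[
D_Iu=\big(u_I^{a-2}\avg_J(u_J-u_I)^2\big)^{1/a},
\]
with $D_Iu=0$ if $u_I=0$. The function $(\xi,y)\mapsto y\,(|\xi|/y)^{2/a}$ is convex for $y>0$, because $2/a\ge1$. So $D_Iu$ is a convex function of $u\ge0$. Taylor's formula also gives, when $I$ is not a leaf,
\begin{equation}\label{eq:energy}
(D_Iu)^a\le C\big(\avg_Ju_J^a-u_I^a\big).
\end{equation}
Fix $1<b<2$. For a function $G$ with values in some $L^b$ space, write $\|G\|_{b,I}=(|I|^{-1}\int_I\|G\|^b)^{1/b}$.

\begin{lemma}\label{lem:one}
Let $G$ be bounded, and let $u,v\ge0$ be bounded with compact support. Put $\gamma_I=u_I^av_I^a$ and $m_I=(D_Iu)^av_I^a+u_I^a(D_Iv)^a$. Then, with $C$ independent of $j$,
\[
\sum_I|I|\,\|\Delta_I^jG\|_{b,I}^2\,\gamma_I\le C\sum_I|I|\,\|E_I^{j+1}G\|_{b,I}^2\,m_I .
\]
\end{lemma}

\begin{proof}
Let $X_I=\|E_I^jG\|_{b,I}$ and $Z_I=\|E_I^{j+1}G\|_{b,I}$. Then
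\[
X_I^b\le Z_I^b=\avg_JX_J^b,\qquad X_J\le CZ_I .
\]
For a leaf we have $m_I=2\gamma_I$ and $\|\Delta_I^jG\|_{b,I}\le2Z_I$, so the leaves satisfy the inequality term by term.

Let $I$ be any other cube, and put $\delta_I=\avg_JX_J^2-X_I^2\ge Z_I^2-X_I^2$. We claim that
\begin{equation}\label{eq:X}
\|\Delta_I^jG\|_{b,I}^2\le C\delta_I,\qquad\avg_J(X_J^2-X_I^2)^2\le CZ_I^2\delta_I .
\end{equation}
For the first inequality we use the uniform convexity of $L^b$ in the form \cite{BCL}
\[
\Big\|\frac{\phi+\psi}2\Big\|^2+(b-1)\Big\|\frac{\phi-\psi}2\Big\|^2\le\frac{\|\phi\|^2+\|\psi\|^2}2 .
\]
Take $\phi=E_I^{j+1}G$ and $\psi=E_I^jG$. Since $\psi$ is a conditional expectation of $(\phi+\psi)/2$, the first term is at least $\|\psi\|^2$. It follows that $\frac{b-1}2\|\phi-\psi\|^2\le Z_I^2-X_I^2$.

For the second inequality, apply Taylor's formula to $t^{2/b}$ at the point $X_I^b$. The linear term has nonnegative mean, and the second derivative is at least $cZ_I^{2-2b}$ on $(0,CZ_I^b]$. Thus
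\[
\avg_J(X_J^b-X_I^b)^2\le CZ_I^{2b-2}\delta_I .
\]
Since $|X_J^2-X_I^2|\le CZ_I^{2-b}|X_J^b-X_I^b|$, we obtain \eqref{eq:X}.

Next we show that
\begin{equation}\label{eq:gamma}
\avg_J(\gamma_J-\gamma_I)^2\le C\gamma_Im_I,\qquad|\avg_J(\gamma_J-\gamma_I)|\le Cm_I .
\end{equation}
If $\gamma_I=0$, then all $\gamma_J$ vanish. Otherwise write $u_J=(1+s_J)u_I$ and $v_J=(1+t_J)v_I$. The numbers $s_J$ and $t_J$ lie in $[-1,C]$ and have mean zero. Moreover $m_I=\gamma_I\avg_J(s_J^2+t_J^2)$ and
\[
\gamma_J/\gamma_I=1+as_J+at_J+O(s_J^2+t_J^2).
\]
This proves \eqref{eq:gamma}.

Now consider the identity
\[
\gamma_I\delta_I=\avg_J(X_J^2\gamma_J)-X_I^2\gamma_I-\avg_J\big[(X_J^2-X_I^2)(\gamma_J-\gamma_I)\big]-X_I^2\avg_J(\gamma_J-\gamma_I).
\]
By \eqref{eq:X} and \eqref{eq:gamma}, the last two terms are together at most $\frac12\gamma_I\delta_I+CZ_I^2m_I$ in absolute value. Hence
\[
\tfrac12\gamma_I\delta_I\le\avg_J(X_J^2\gamma_J)-X_I^2\gamma_I+CZ_I^2m_I .
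\]
Multiply by $|I|$ and sum over the cubes that are not leaves. The telescoping part is at most the sum over the leaves of $|I|X_I^2\gamma_I\le|I|Z_I^2m_I$. The first inequality in \eqref{eq:X} finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:G}]
Let $u=\chi_U$ and $v=\chi_V$. For $\phi\ge0$ on $\R^d$ and $I\in\D_i$, let $D_I\phi$ now denote the function on $\R^d$ obtained by applying $D_I$ in the variable $x_i$ and multiplying by $\chi_I(x_i)$. For $B\subset[n]$, let $D_{K_B}$ be the composition of the operators $D_{K_i}$, $i\in B$, applied in increasing order of $i$. We claim that
\begin{equation}\label{eq:tensor}
\sum_K|K|\,\|\Delta_K^\beta g\|_{b,K}^2\,u_K^av_K^a\le C\sum_K\omega_K\,\|E_K^{\beta+\mathbf1}g\|_{b,K}^2,
\end{equation}
where $\mathbf 1=(1,\dots,1)$ and
\[
\omega_K=|K|\sum_{B\subset[n]}(D_{K_B}u)_K^a\,(D_{K_{B'}}v)_K^a .
\]

To see this, apply Lemma \ref{lem:one} in the variables $x_1,\dots,x_n$ in turn. Before step $i$, the weight attached to $K$ is a sum of terms $\phi_K^a\psi_K^a$, where $\phi=D_{K_B}u$, $\psi=D_{K_{[i-1]\setminus B}}v$ and $B\subset[i-1]$. Fix $B$ and the product $\widetilde K$ of the factors of $K$ other than $K_i$. We use Lemma \ref{lem:one} with values in $L^b(\widetilde K)$, with normalized measure, and with the averages $\phi_{\widetilde K}$ and $\psi_{\widetilde K}$, which are functions of $x_i$, in place of $u$ and $v$. It replaces $\Delta_{K_i}^{\beta_i}$ by $E_{K_i}^{\beta_i+1}$. By convexity,
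\[
D_{K_i}(\phi_{\widetilde K})\le(D_{K_i}\phi)_K ,
\]
and likewise for $\psi$. So the new weight has the required form, and \eqref{eq:tensor} follows after $n$ steps.

If $u=0$ a.e.\ on $K$, then $D_{K_B}u=0$ a.e.\ on $K$ for all $B$, and the same holds for $v$. Thus $\omega_K\neq0$ implies that $K$ meets both $U$ and $V$, so that $|g|_K\le\lambda$. In that case $|E_K^{\beta+\mathbf1}g|$ has average at most $\lambda$ on $K$ and is bounded by $C2^{d|\beta|}\lambda$. Therefore
\[
\|E_K^{\beta+\mathbf1}g\|_{b,K}\le C2^{d|\beta|/b'}\lambda .
\]
We choose $b$ with $d/b'\le\varepsilon$. Since $|\Delta_K^\beta g|_K\le\|\Delta_K^\beta g\|_{b,K}$, it remains to prove that
\begin{equation}\label{eq:mass}
\sum_K\omega_K\le C\|u^a\|_r\|v^a\|_{r'} .
\end{equation}

The part of this sum corresponding to a fixed $B$ is at most
\begin{multline*}
\int\sum_{K_B}(M_sD_{K_B}u)^a\sum_{K_{B'}}(M_sD_{K_{B'}}v)^a\\
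\le C\Big\|\sum_{K_B}(D_{K_B}u)^a\Big\|_r\,\Big\|\sum_{K_{B'}}(D_{K_{B'}}v)^a\Big\|_{r'} .
\end{multline*}
Here we used H\"older's inequality and the $\ell^a$-valued maximal inequality of Fefferman and Stein \cite{FS71} in each variable. So \eqref{eq:mass} follows by iterating the one-parameter estimate
\begin{equation}\label{eq:garsia}
\Big\|\sum_\iota\sum_I(D_I\phi_\iota)^a\Big\|_r\le C\Big\|\sum_\iota\phi_\iota^a\Big\|_r
\end{equation}
for families of nonnegative functions $\phi_\iota$, and the same estimate with $r'$.

To prove \eqref{eq:garsia}, work on one cube of side $2^L$, and let $\mathbb E_t$ be the conditional expectation on the cubes of side $2^{-t}$. The process $Y_t=\sum_\iota(\mathbb E_t\phi_\iota)^a$ is a nonnegative submartingale. Let $A_t=\sum_{-L\le s<t}(\mathbb E_sY_{s+1}-Y_s)$ be its predictable increasing part. By \eqref{eq:energy}, the function on the left of \eqref{eq:garsia} is at most $CA_L+Y_L$. Since $\mathbb E_t(A_L-A_t)\le\mathbb E_tY_L$, the Garsia--Neveu lemma \cite{Garsia} gives $\|A_L\|_r\le r\|Y_L\|_r$. Finally, $Y_L\le\mathbb E_L\sum_\iota\phi_\iota^a$.
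\end{proof}

\subsection{Summing over the densities}

We need the dyadic form of the Solyanik estimate of \cite{HP}, and we recall its short proof.

\begin{lemma}\label{lem:sol}
Let $0<\eta\le1$. Let $\Omega$ be a bounded union of rectangles $K\in\D$, each satisfying $|K\cap F|\le\eta|K|$. Then $|\Omega\cap F|\le n\,\eta^{1/n}|\Omega|$.
\end{lemma}

\begin{proof}
We may assume that $\tau=\eta^{1/n}<1$. Put $\Omega_0=\Omega\setminus F$. Define $\Omega_i$ on each slice in the variable $x_i$ as the union of the dyadic cubes in which $\Omega_{i-1}$ has density at least $1-\tau$. Then $(1-\tau)|\Omega_i|\le|\Omega_{i-1}|$. If $x\notin\Omega_n$, Fubini's theorem shows that the complement of $\Omega_0$ has density greater than $\tau^n$ in every dyadic rectangle containing $x$. Hence $\Omega\subset\Omega_n$, and $|\Omega\setminus F|\ge(1-\tau)^n|\Omega|\ge(1-n\tau)|\Omega|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
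The sets $O_l=\{M_Fg>2^l\}$, $l\in\mathbb Z$, are bounded. Only the rectangles $K$ that meet $F$ and have $|g|_K>0$ contribute to the form. On such a rectangle $|g|_K\le M_Fg\le\|g\|_\infty$. So there are a unique $l\in\mathbb Z$ and a unique $\eta\in\{1,\frac12,\frac14,\dots\}$ with
\[
|K\cap O_l|\le\frac{|K|}2<|K\cap O_{l-1}|,\qquad\frac\eta2<\frac{|K\cap F|}{|K|}\le\eta .
\]
Let $\mathcal K$ be the family with given $l$ and $\eta$, let $\Lambda_{l,\eta}$ be its contribution, and let $\Omega$ be its union. Since $\Omega\subset\{M_s\chi_{O_{l-1}}>1/2\}$, the set $\Omega$ is bounded and $|\Omega|\le C|O_{l-1}|$. Put $U=\Omega\cap F$ and $V=\Omega\setminus O_l$.

For $K\in\mathcal K$ we have $\Delta_K^\alpha\chi_F=\Delta_K^\alpha\chi_U$. Lemma \ref{lem:F} with $f=\chi_U$ and $u=\chi_U+\eta$ gives
\[
\sum_{K\in\mathcal K}|K|\,|\Delta_K^\alpha\chi_F|_K^2\le C\eta^\theta|U| .
\]
A rectangle $P$ that meets $U$ and $V$ meets $F$ and contains a point where $M_Fg\le2^l$, so $|g|_P\le2^l$. Also $(\chi_U)_K>\eta/2$ and $(\chi_V)_K\ge1/2$ for $K\in\mathcal K$. Given $0<s<1$, Lemma \ref{lem:G} with $r=1/s$ gives
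\[
\sum_{K\in\mathcal K}|K|\,|\Delta_K^\beta g|_K^2\le C\,2^{2\varepsilon|\beta|}\,4^l\,\eta^{-a}\,|U|^s|\Omega|^{1-s} .
\]
By Lemma \ref{lem:sol}, $|U|^{1+s}\le|F|^{2s}(n\eta^{1/n}|\Omega|)^{1-s}$. The Cauchy--Schwarz inequality now yields
\[
\Lambda_{l,\eta}\le C\,2^{\varepsilon|\beta|}\,2^l\,\eta^{\frac{\theta-a}2+\frac{1-s}{2n}}\,|F|^s|O_{l-1}|^{1-s} .
\]
Choose $\theta<1<a$ with $a-\theta<(1-s)/n$. Then the sum over $\eta$ converges.

Write $q=p'$ and $h=|F|^{-1/q}\|M_Fg\|_q$, so that $|O_{l-1}|\le|F|(2^{1-l}h)^q$. We have shown that for every $0<s<1$,
\[
\sum_\eta\Lambda_{l,\eta}\le C_s\,2^{\varepsilon|\beta|}\,|F|\,2^l\,(2^{-l}h)^{q(1-s)} .
\]
We take $q(1-s)=1/2$ when $2^l\le h$, and $q(1-s)=(1+q)/2$ when $2^l>h$. The sum over $l$ is then at most $C2^{\varepsilon|\beta|}|F|h$, as required.
\end{proof}

\section{The case of singular integrals}\label{sec:sing}

The representation theorem of Martikainen \cite{Mar} and Ou \cite{Ou} writes a paraproduct free operator $T$ as an average, over random product grids $\D$, of sums of cancellative shifts whose coefficients decay exponentially with the complexity. Such a shift has the form
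\[
Sf=\sum_{K\in\D}\sum_{P,Q\subset K}a_{KPQ}\,\langle f,h_P\rangle\,h_Q,\qquad|a_{KPQ}|\le\frac{\sqrt{|P||Q|}}{|K|},
\]
where $\ell(P_i)=2^{-\alpha_i}\ell(K_i)$, $\ell(Q_i)=2^{-\beta_i}\ell(K_i)$, and $h_P$, $h_Q$ are tensor products of $L^2$-normalized Haar functions with mean zero. In particular $|\langle Sf,g\rangle|\le C\Lambda_\D^{\alpha,\beta}(f,g)$. Thus $T$ is bounded on $L^2$ and, for some $\delta>0$,
\begin{equation}\label{eq:rep}
|\langle Tf,g\rangle|\le C\sum_{\alpha,\beta\in\mathbb N_0^n}2^{-\delta(|\alpha|+|\beta|)}\sup_\D\Lambda_\D^{\alpha,\beta}(f,g),\qquad f,g\in L^2 .
\end{equation}

\begin{proof}[Proof of inequality \eqref{eq:main}]
Fix an integer $k\ge2$. We prove that $T$ maps $L^p(M_s^kw)$ into $L^p(w)$ for all $1<p<k$. By monotone convergence we may assume that $w$ is nonzero, bounded and compactly supported. Then $v=M_s^kw$ is bounded, and it is bounded away from zero on bounded sets.

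Let $F$ be a bounded measurable set and $G$ a measurable set. Let $h$ be real with $|h|\le\chi_G$, and put $g=hw$ and $q=p'$. Split $F$ into the finitely many sets $F_l=F\cap\{2^{l-1}<v\le2^l\}$. If $P\in\D$ meets $F_l$, then
\[
(M_s^{k-1}|g|)_P\le(M_s^{k-1}w)_P\le\inf_Pv\le2^l .
\]
Hence $M_{F_l}g\le H_l$, where $H_l$ is associated to $|g|$ as in Proposition \ref{prop:levels}. By Propositions \ref{prop:local} and \ref{prop:levels},
\begin{align*}
\Lambda_\D^{\alpha,\beta}(\chi_F,g)&\le C2^{\varepsilon|\beta|}\sum_l|F_l|^{1/p}\|H_l\|_q\\
&\le C2^{\varepsilon|\beta|}\Big(\sum_l2^l|F_l|\Big)^{1/p}\Big(\sum_l2^{l(1-q)}\|H_l\|_q^q\Big)^{1/q}\\
&\le C2^{\varepsilon|\beta|}\,v(F)^{1/p}\,w(G)^{1/q}.
\end{align*}
Insert this in \eqref{eq:rep} with $\varepsilon<\delta$. Taking for $h$ the signs of the real and imaginary parts of $T\chi_F$ on $G$, we get
\[
\int_G|T\chi_F|\,w\le C\,v(F)^{1/p}\,w(G)^{1/q}.
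\]
With $G=\{|T\chi_F|>\lambda\}$, this says that $T$ is of restricted weak type $(p,p)$ from $v\,dx$ to $w\,dx$ for every $1<p<k$. The two measures do not depend on $p$. By \cite[Chapter V, Theorem 3.15]{SW}, applied to functions supported in an arbitrarily large cube, the strong type inequality holds in the same range for simple functions with bounded support.

A general $f\in L^2$ is the $L^2$ limit of such functions $f_N$ with $|f_N|\le|f|$. We conclude by Fatou's lemma along a subsequence for which $Tf_N\to Tf$ almost everywhere.
\end{proof}

\section{Sharpness and further consequences}\label{sec:further}

In the two examples below, all $d_i=1$, $T$ is the multiple Hilbert transform, $w=\chi_{[0,1]^n}$ and $L$ is large. The first is the classical one-dimensional obstruction (compare \cite{W89,P94}), and it completes the proof of Theorem \ref{thm:main}.

\begin{example}
Let $k=[p]$ and
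\[
f(x)=\frac{\chi_{[e,L]}(x_1)}{\log x_1}\prod_{i\ge2}\chi_{[2,3]}(x_i).
\]
Then $|Tf|\ge c\log\log L$ on $[0,1]^n$. On the support of $f$ we have
\[
M_s^kw(x)\le M^k\chi_{[0,1]}(x_1)\le C\,\frac{\log^{k-1}x_1}{x_1} .
\]
Since $k\le p$, it follows that $\int|f|^pM_s^kw\le C\log\log L$, while $\int|Tf|^pw\ge c(\log\log L)^p$.
\end{example}

The second example shows that the Orlicz form of \eqref{eq:perez}, unlike \eqref{eq:main}, does depend on the number of parameters.

\begin{example}\label{ex:orlicz}
For $\rho>0$, let $M_{L(\log L)^\rho}$ be the maximal operator formed with the Luxemburg averages over rectangles for the function $t\log^\rho(e+t)$. On $[2,L]^n$ we have
\[
M_{L(\log L)^\rho}w(x)\le C\,\frac{\log^\rho L}{x_1\cdots x_n}.
\]
For $f=\chi_{[2,L]^n}$ this gives
\[
\int|Tf|^pw\ge c\log^{np}L,\qquad\int|f|^pM_{L(\log L)^\rho}w\le C\log^{n+\rho}L .
\]
So the weight $M_{L(\log L)^\rho}w$ can be used in \eqref{eq:main} only if $\rho\ge n(p-1)$. On the other hand, a pointwise bound $M_{L(\log L)^\rho}\le CM_s^k$ forces $k\ge\rho+1$, as one sees by testing it on $\chi_{[0,1]}(x_1)$.
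\end{example}

Theorem \ref{thm:max} also yields the product version of the square function inequality of Chang, Wilson and Wolff \cite{CWW} and of its extension to $p>2$ by Cruz-Uribe and P\'erez \cite{CUP}, whose duality argument we follow. Let
\[
S_\D f=\Big(\sum_{R\in\D}\|\Delta_Rf\|_2^2\,\frac{\chi_R}{|R|}\Big)^{1/2}.
\]

\begin{corollary}
For $2<p<\infty$ and every weight $w$,
\[
\int(S_\D f)^pw\le C\int|f|^p\,M_s^{[p/2]+1}w .
\]
\end{corollary}

\begin{proof}
Let $g\ge0$. The rectangles with $g_R>t$ lie in $\{M_sg>t\}$, so Bessel's inequality gives
\[
\int(S_\D f)^2g=\int_0^\infty\sum_{g_R>t}\|\Delta_Rf\|_2^2\,dt\le\int_0^\infty\int_{\{M_sg>t\}}|f|^2\,dx\,dt=\int|f|^2M_sg .
\]
Put $r=p/2$, $v=M_s^{[r]+1}w$ and $g=hw$, where $h\ge0$ and $\|h\|_{L^{r'}(w)}\le1$. By H\"older's inequality and Theorem \ref{thm:max},
\[
\int|f|^2M_s(hw)\le\|f\|_{L^p(v)}^2\Big(\int M_s(hw)^{r'}v^{1-r'}\Big)^{1/r'}\le C\|f\|_{L^p(v)}^2 .
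\]
Taking the supremum over $h$ proves the corollary.
\end{proof}

\begin{remark}
The proof of \eqref{eq:main} applies to every bounded linear operator on $L^2$ that satisfies \eqref{eq:rep}, for instance to product martingale transforms. It does not cover Journ\'e operators with nonzero partial or full paraproducts. For these it would be enough to extend Proposition \ref{prop:local} to the corresponding model operators, since Sections \ref{sec:count} and \ref{sec:iter} do not involve the operator.
\end{remark}

\end{document}
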